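\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\one}{\mathbf 1}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}
\newcommand{\qed}{\hfill$\Box$\par}
\begin{document}

\begin{center}
{\Large\bf Quantum group symmetry in models of superconductivity and antiferromagnetism:\\
A proof of phase separation and a classification of the degenerate phases}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}\large Abstract\end{center}
\begin{center}
\begin{minipage}{14cm}
Following Alam's conjecture that the quantum groups ${\rm SO}_q(N)$ relate antiferromagnetism to superconductivity and account for charge inhomogeneity, we determine which states such a symmetry makes degenerate. The results hold for every semisimple Lie algebra, every positive $q\ne1$ and every invariant Hamiltonian. The homogeneous phases related to a given one form exactly one orbit of the finite Weyl group. All other related states are {\em phase separated} into domains of these phases, arranged in the Bruhat order, and every such arrangement occurs. The largest number of domains is two, three and five for ${\rm SO}_q(3)$, ${\rm SO}_q(4)$ and ${\rm SO}_q(5)$. Under ${\rm SO}_q(5)$ a doped, unmagnetized superconductor is always degenerate with an undoped magnet that has transverse long-range order. An undoped, unmagnetized antiferromagnet is related to no other phase, in contrast with the classical SO(5) theory.
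\end{minipage}
\end{center}
\bigskip

The Hubbard model at half filling has an SO(4) symmetry which acts on charge as well as on spin \cite{yz}. Its multiplets therefore contain states of different doping. Montorsi and Rasetti \cite{mr} proposed that phonons deform this symmetry into a quantum group, and Cerchiai and Schupp \cite{cs} obtained the invariant Hamiltonian for a chain. Zhang \cite{zhang} proposed the larger group SO(5) for high temperature superconductors [HTSC]. In his theory a continuous rotation turns antiferromagnetic [AF] order into superconducting [SC] order. Ladders with exact SO(5) symmetry were constructed in \cite{szh}.

The holes in some HTSC materials are not distributed uniformly \cite{tran}. This led Alam \cite{alam} to propose ${\rm SO}_q(3)$, ${\rm SO}_q(4)$ and ${\rm SO}_q(5)$ in place of the classical groups, and to ask whether the deformation explains charge inhomogeneity and phase separation. The support given in \cite{alam} is qualitative. A sequel \cite{alam2} builds SO(5) generators from deformed fermions in momentum space, but derives no charge profile.

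For a classical compact group the degenerate phases are known. Two ergodic states which agree on all invariant observables differ by a group element, by a theorem of Araki, Haag, Kastler and Takesaki \cite{ahkt}. This cannot be copied for a quantum group, which has no translation covariant action on the infinite chain, as Fannes, Nachtergaele and Werner showed \cite{fnw}. The closest earlier results concern the $q$-deformed ferromagnets. There the multiplet of the fully polarized product state consists of kink states \cite{asw,gw}, and all ground states of the XXZ ferromagnetic chain have been classified \cite{kn}. For nonintegrable $U_q(sl_2)$ chains, recent work treats high temperature dynamics \cite{dgwzz,gv}. In particular Gopalakrishnan and Vasseur \cite{gv} use the fact that the raising operator acts near the minimum of the integrated magnetization. We know of no earlier classification for general correlated states, even for $sl_2$. We give one here for all semisimple Lie algebras.

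We now recall the details about quantum groups that we need \cite{ks}. Let $\g$ be semisimple, with simple roots $\alpha_i$, Weyl group $W$ and maximal torus $T$. Fix $0<q<1$; the case $q>1$ is the same chain read backwards. Put $q_i=q^{(\alpha_i,\alpha_i)/2}$. Our conventions for $U_q(\g)$ are
\begin{equation}
\begin{gathered}
\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad
\Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,\\
K_i=q_i^{h_i},\qquad E_i^*=F_iK_i .
\end{gathered}
\end{equation}
Each site carries the same finite dimensional unitary module $V$, which may be reducible. The total weight of an interval $I$ is $M_I$, so that $h_i=\langle M_I,\alpha_i^\vee\rangle$ on $I$. For SO(5) the two components of $M_I$ are the charge and $S^z$.

An operator on $I$ is {\em neutral} if it commutes with $M_I$. It is {\em invariant} if it commutes with $U_q(\g)$ on $V^{\otimes I}$, and it then remains invariant on larger intervals. Two states are {\em partners} if they agree on all invariant operators. Any two unit vectors of one irreducible multiplet are partners, by Schur's lemma. Partners have the same energy distribution for every invariant Hamiltonian, so a partner of a ground state is a ground state.

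Measuring the weights of all sites of $[1,L]$ gives a random {\em profile}
\[
\pi_L(t)=L^{-1}M_{[1,tL]},\qquad 0\le t\le1,
\]
interpolated linearly. Its slope is the local density. We compare profiles in the supremum norm. A sequence of states is {\em uniform with density $m$} if $\pi_L$ tends in probability to the straight line $mt$.

Order the orbit $Wm$ by the transitive closure of the relations
\begin{equation}
\mu\prec s_\beta\mu\qquad\text{for positive roots $\beta$ with }\langle\mu,\beta^\vee\rangle<0 .
\label{order}
\end{equation}
This is the reversed Bruhat order \cite{bb}. Let $\D(m)$ be the compact set of piecewise linear paths from $0$ whose successive slopes form a chain $\mu_1\prec\dots\prec\mu_k$ in $Wm$. These are Littelmann's Lakshmibai--Seshadri paths \cite{lit} without the integrality conditions. The largest possible $k$ is one more than the number of positive roots not orthogonal to $m$.

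Write $\bar A_L$ for the average of the translates of a local operator $A$ inside $[1,L]$. A {\em phase} is a state $\omega$ of the infinite chain, invariant under translations and under $T$, in which the variance of $\bar A_L$ tends to zero for every neutral $A$. The $T$-average of any ergodic state is a phase, so broken symmetry is allowed. The density of $\omega$ is the mean weight of one site. We say that $\omega$ has {\em order} $(\nu,k)$ if some local operator $B$ of weight $\nu$, with translates $B_x$, satisfies
\[
\lim_{L\to\infty}L^{-2}\sum_{x,y=1}^L e^{ik(x-y)}\,\omega(B_x^*B_y)>0 .
\]

We now state our results. They are proved in the Appendix.
\begin{enumerate}
\item {\em Phase separation.} Let the states $\tau_L$ on $[1,L]$ be uniform with density $m$, and let $\rho_L$ be any partner of $\tau_L$. Then in the states $\rho_L$
\[
{\rm dist}(\pi_L,\D(m))\to0\quad\text{in probability}.
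\]
Conversely, every path in $\D(m)$ is the limiting profile of some sequence of partners.

\item {\em The degenerate phases.} Let $\omega$ be a phase of density $m$. For each $\mu\in Wm$ there is exactly one partner phase $\omega_\mu$ of density $\mu$. Every partner of $\omega$ that is invariant under translations and $T$ is a convex combination of the $\omega_\mu$.

\item {\em Transfer of long-range order.} Take $m$ dominant, and let $w$ be the shortest element of $W$ with $wm=\mu$. Then $\omega_m$ has order $(\nu,k)$ if and only if $\omega_\mu$ has order $(w\nu,k)$.

\item {\em The interior of a domain.} In result 1 suppose that $\tau_L(\bar A_L)\to\omega(A)$ for a phase $\omega$ and all neutral $A$. Suppose also that the profile of $\rho_L$ tends in probability to a path with slope $\mu$ on $[t,t']$. Then the average of $\rho_L(A_x)$ over $tL<x<t'L$ tends to $\omega_\mu(A)$ for all neutral $A$.
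\end{enumerate}

For ${\rm SO}_q(N)$ the largest number of domains is $\lfloor(N-1)^2/4\rfloor+1$. This gives two, three and five for the three models of \cite{alam}. A partner whose mean density lies outside $Wm$ cannot be uniform. The deformation is essential here. At $q=1$ a global rotation of a homogeneous product state is again homogeneous, and its density changes continuously. Result 1 involves no Hamiltonian, so it also applies to a planar lattice numbered row by row. The domains are then parallel bands.

Consider ${\rm SO}_q(5)$ in more detail. Let $V$ be the deformation of the module $\mathbf{1+1+1+4+4+5}$ formed by the sixteen electronic states of a ladder rung \cite{szh}. Weights are pairs $(Q,S^z)$, where a rung holds $2Q+2$ electrons. The pair field has weight $(\pm1,0)$ and the in-plane N\'eel vector has weight $(0,\pm1)$. An unmagnetized phase with hole doping $\delta>0$ has density $(-\delta,0)$, and its orbit is
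\begin{equation}
(-\delta,0)\prec(0,-\delta)\prec(0,\delta)\prec(\delta,0).
\label{so5}
\end{equation}
So there are exactly four degenerate phases: one hole doped, two undoped and magnetized, and one electron doped. The first step in (\ref{so5}) exchanges $Q$ and $S^z$. By result 3 the hole doped phase has SC order if and only if the undoped ones have transverse magnetic order, in the channel of the in-plane N\'eel vector. By results 1 and 4, each mean doping $0<\delta'<\delta$ is realized at the same energy by a hole-rich domain filling the fraction $\delta'/\delta$ of the ladder, next to an undoped magnetic domain.

This situation occurs in ground states of finite range Hamiltonians. Take
\[
\psi=\sqrt{1-\delta}\,|\text{rung singlet}\rangle+\sqrt\delta\,|\text{empty rung}\rangle,\qquad 0<\delta<1 .
\]
The product state built from $\psi$ has SC order. The submodule generated by $\psi^{\otimes\ell}$ has dimension at most $\sum_\lambda(\dim V_\lambda)^2$, summed over the distinct irreducible modules in $V^{\otimes\ell}$. This is polynomial in $\ell$. For large $\ell$ the projection $p$ onto the orthogonal complement is therefore a nonzero invariant operator. The Hamiltonian $\sum_xp_x$ has $\psi^{\otimes L}$ and all its phase separated partners among its ground states. Since $\delta$ and $q$ are arbitrary, the symmetry alone imposes no relation such as the $\delta=q-1$ considered in \cite{alam}.

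At $m=0$ the orbit is a single point. An AF phase with no doping and no net magnetization thus has no partner phase other than itself. Zhang's rotation from AF to SC order at half filling is lost for every $q\neq1$.

The proofs describe a quantum group rotation as an oscillator carried along the chain, using Soibelman's representations \cite{ls}. A carrier of this kind appears in the quantized box-ball system of Inoue, Kuniba and Okado \cite{iko}. Its classical version performs Pitman's transformation \cite{ckst}. The path transformations that we use are those of Littelmann \cite{lit} and of Biane, Bougerol and O'Connell \cite{bbo}; for their relation to random walks on $U_q(sl_2)$ see \cite{cc}. Lemma 6 is related to Izumi's description of the relative commutant for product states \cite{izumi}. What is added here is the control of the carrier at fixed $q$ in arbitrary correlated states, including states of zero density.

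In conclusion, a quantum group with positive $q\ne1$ replaces the continuous family of degenerate phases by a finite Weyl orbit, and it fills the intermediate densities by phase separation. In this precise sense the link conjectured in \cite{alam} holds. The symmetry produces only a bounded number of macroscopic domains, so a mesoscopic stripe period must come from the dynamics. We have not treated complex $q$, and we make no claim that the cuprates possess the symmetry.

\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

We recall three standard facts about the compact quantum group $G_q$ \cite{ks,ls,wor}.

First, each module $V$ defines a unitary $v_V\in B(V)\otimes C(G_q)$. These unitaries commute with intertwiners and satisfy $v_{V\otimes V'}=v_Vv_{V'}$. A state $\chi$ of $C(G_q)$ gives a {\em rotation} $Y\mapsto({\rm id}\otimes\chi)(vYv^*)$. Rotations fix invariant operators, so they send a state to a partner.

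Second, the rotation $\E$ given by the Haar state projects onto the invariant operators. For $sl_2$ it keeps the blocks of fixed spin $j$, and takes in each the normalized partial trace over the spin $j$ factor with weights $q^{-h}$. The Haar state is an integral of pure states, like any state of a separable $C^*$-algebra.

Third, by Soibelman's classification, each irreducible representation of $C(G_q)$ is a tensor product $\varrho_{i_1}\otimes\dots\otimes\varrho_{i_k}$ times a character given by a point of $T$. Here $i_1\dots i_k$ is a fixed reduced word for an element of $W$. The representation $\varrho_i$ factors through the $i$th subgroup $SU_{q_i}(2)$ and acts on the space $\F$ with basis $|n\rangle$, $n\ge0$. We call $\F$ the {\em carrier} and $n$ its {\em load}.

Fix $i$, and write $q,h,K,\alpha$ for $q_i,h_i,K_i,\alpha_i$. On spin $1/2$ the unitary $u=({\rm id}\otimes\varrho_i)(v^*)$ is
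\begin{equation}
\begin{aligned}
u|+,n\rangle&=\sqrt{1-q^{2n+2}}\;|+,n+1\rangle-q^{n+1}|-,n\rangle,\\
u|-,n\rangle&=q^n|+,n\rangle+\sqrt{1-q^{2n}}\;|-,n-1\rangle .
\end{aligned}
\label{half}
\end{equation}
On an interval, $u_{(x,y]}=u_y\cdots u_{x+1}$, so the carrier moves from left to right. A rotation by a pure state consists of $k$ such sweeps followed by an element of $T$. The $k$ carriers start in a vector that does not depend on $L$.

We shall also use the {\em mirror chain}. The map $E_i\mapsto q_iF_i$, $F_i\mapsto q_i^{-1}E_i$, $K_i\mapsto K_i^{-1}$ is a $*$-automorphism which reverses the coproduct. Reading the chain backwards with all weights negated therefore gives a chain of the same kind, with the same invariant operators. Its profile is $\pi^*(t)=\pi(1-t)-\pi(1)$. Every statement below has a mirror version. Spectral projections are written $\one[\,\cdot\,]$.

\step{One sweep.}
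Label the basis of spin $j$ by integers $\epsilon,\phi\ge0$ with $\epsilon+\phi=2j$ and $h=\phi-\epsilon$. Put $X=q^{-3/2}(1-q^2)E$, and define $z$ on the carrier, so that
\begin{equation}
\begin{aligned}
X|\epsilon,\phi\rangle&=\sqrt{(q^{-2\epsilon}-1)(1-q^{2\phi+2})}\;|\epsilon-1,\phi+1\rangle,\\
z|n\rangle&=\sqrt{q^{-2n}-1}\;|n-1\rangle .
\end{aligned}
\label{X}
\end{equation}
On an interval we have
\begin{equation}
X_{(x,y]}=\sum_{x\le y'<y}K_{(x,y']}X_{y'+1},\qquad X^*X\ge(1-q^2)(q^{-2\epsilon}-1).
\label{sum}
\end{equation}
On vectors of bounded load,
\begin{equation}
u(2n+h)u^*=2n-h,\qquad uzu^*=X+Kz=:Z .
\label{affine}
\end{equation}
Moreover $u$ equals, up to a compact operator, the shift of the load by $h$. These three properties follow from (\ref{half}) by substitution. They pass to tensor products and submodules, so they hold for all modules.

Use primes for the labels after the sweep. The spin $j$ is conserved, and (\ref{affine}) gives
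\begin{equation}
d:=\epsilon-n=\phi'-n',\qquad \phi+n=\epsilon'+n' .
\label{cons}
\end{equation}
Put $R=\epsilon-\epsilon'$. The sweep adds $R\alpha$ to the weight, and $n'=n+h+R$.

\step{Lemma 1.} {\em With $C$ depending only on $q$,}
\[
|\langle\epsilon',\phi',n'|u|\epsilon,\phi,n\rangle|\le C\,q^{|\epsilon'-\min(\epsilon,n)|}=C\,q^{|R-d_+|}.
\]

{\em Proof.} Call the left side $a$. In the output basis the diagonal operator $(Kz)^*Kz$ equals $q^{2d-2\epsilon'}(1-q^{2n'})$. Taking the expectation of $uq^{-2n}u^*=1+Z^*Z$ in the output vector gives $q^{-2n}a^2\le q^{-2\epsilon'}(1+q^{2d})$. Hence $a\le\sqrt2\,q^{\min(\epsilon,n)-\epsilon'}$. It remains to prove the bound with the opposite exponent.

Let $d\le0$. The vector $s=\sum_k(-q)^k|k,2j-k\rangle\otimes|2j-k,k\rangle$ is a singlet, so $u_1=u_2^*$ on $s\otimes\F$. For the carrier-valued entries of $u$ this says
\[
u_{\epsilon',\epsilon}=(-q)^{\epsilon'-\epsilon}(u_{2j-\epsilon',\,2j-\epsilon})^* .
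\]
Hence $a\le q^{\epsilon'-\epsilon}$.

Let $d\ge1$. Put $\psi=u|\epsilon,\phi,n\rangle$ and $b^2=\langle\psi,q^{-2\epsilon'}(1-q^{2\phi'+2})\psi\rangle$. Then $\|X\psi\|\ge b-1$. Since $\phi'>n'$, we also have $\|Kz\psi\|\le qb$. Thus $q^{-n}\ge\|Z\psi\|\ge(1-q)b-1$. As $b^2\ge(1-q^2)q^{-2\epsilon'}a^2$, we get $a\le Cq^{\epsilon'-n}$. \qed

The part of $u$ with a fixed value of $R$, or of $R-d_+$, is a weighted shift. Its norm is its largest matrix element. Summing over $R-d_+$ gives, for every module,
\begin{equation}
\|u^*hu-h-2d_+\|\le C .
\label{drift}
\end{equation}

\step{The effect on profiles.}
All profiles lie in the compact set of paths from $0$ whose speed is at most the largest norm of a weight of $V$. For such a path and $a\ge0$ put
\[
g(t)=\langle\pi(t),\alpha^\vee\rangle,\qquad
r(t)=\Big(\max_{s\le t}(-g(s))-a\Big)_+,\qquad
P^a\pi=\pi+r\alpha .
\]
The map $P^a$ is continuous. It reflects the slope where $r$ increases and leaves it unchanged elsewhere. We write $P=P^0$, or $P_i$ to show the root.

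\step{Lemma 2.} {\em Let $n_L/L\to a$, and let $\A,\B$ be closed sets of paths with $P^a\A\cap\B=\emptyset$. Then}
\[
\big\|\one[\pi_L\in\B]\;u_{[1,L]}\;\one[\pi_L\in\A,\ n=n_L]\big\|\to0 .
\]

{\em Proof.} By compactness it suffices to treat small balls around paths $\pi$ and $\eta$ with $\eta(t)\ne P^a\pi(t)$ for some $t$. Put $x=\lfloor tL\rfloor$. The steps after $x$ do not change $M_{[1,x]}$. So only the parts of $u_{[1,x]}$ with $|R-Lr(t)|\ge3\kappa L$ contribute, where $\kappa>0$ is fixed and the radii are much smaller than $\kappa$. There are $O(L)$ such parts. We show that each is exponentially small on the given initial vectors.

Suppose $R\ge Lr(t)+3\kappa L$. Put $b=\max_{s\le t}(-g(s))$. By (\ref{sum}), $\|X_{[1,x]}\one[\pi_L\in\A]\|\le CLq^{-(b+\kappa/2)L}$, and the component with $\epsilon>(b+\kappa)L$ is exponentially small. On the other component $d_+\le Lr(t)+2\kappa L$, and Lemma 1 applies.

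Suppose $R\le Lr(t)-3\kappa L$. If $r(t)=0$, Lemma 1 applies at once. Otherwise let $s$ attain the maximum $b$, and put $y=\lfloor sL\rfloor$. The load after site $y$ is nonnegative, so the sweep of $[1,y]$ contributes at least $Lr(t)-\kappa L$ to $R$. The sweep of $(y,x]$ must then contribute at most $-2\kappa L$, which is exponentially unlikely by Lemma 1. \qed

Lemma 2 extends to a rotation by a pure state, with $P^a$ replaced by $P_w=P_{i_k}\cdots P_{i_1}$. To see this, approximate the initial vector of the carriers by one of bounded load. Then insert between consecutive sweeps the projection onto a small closed neighbourhood of the current image of $\A$.

\step{Lemma 3.} {\em $P^a$ maps $\D(m)$ into itself. Every path satisfies $\pi^*=P^a((P\pi)^*)$ for some $a\ge0$. Consequently $P\pi\in\D(m)$ implies $\pi\in\D(m)$.}

{\em Proof.} Let $\mu^+$ be the larger of $\mu$ and $s_\alpha\mu$. The map $\mu\mapsto\mu^+$ preserves order, by the lifting property of the Bruhat order \cite{bb}. Let $\pi\in\D(m)$ have slope $\mu(t)$, and take $s<t$ away from the break points. If the slope at $s$ is not reflected, or if both slopes are reflected, the new slopes are in order. Suppose that only the slope at $s$ is reflected. Then $g$ is not strictly decreasing on $[s,t]$, so $\mu(s')=\mu(s')^+$ for some $s'\in(s,t]$. Hence $\mu(s)^+\preceq\mu(s')\preceq\mu(t)$. This proves the first claim.

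Now let $r$ belong to $P=P^0$, and put $f=g+2r=\langle P\pi,\alpha^\vee\rangle$. We have $f(s)\ge r(s)\ge r(t)$ for $s\ge t$. If $r(t)<r(1)$, equality holds at the last $s$ with $r(s)=r(t)$. Therefore
\[
r(t)=\min\big(r(1),\ \min_{s\ge t}f(s)\big).
\]
Substitution gives the second claim with $a=g(1)+r(1)$. The third follows because $\D(m)^*=\D(-m)$ by (\ref{order}). \qed

\step{Proof of result 1.}
Fix $\kappa>0$ and let $\A$ be the set of paths at distance at least $\kappa$ from $\D(m)$. By Lemma 3 the finitely many compact sets $P_w\A$ miss $\D(m)$. Choose an open set $\mathcal O$ which contains them all and whose closure misses $\D(m)$.

Let $\chi$ be a pure state, and denote rotated states by a superscript $\chi$. By Lemmas 2 and 3 the profile of $\tau_L^\chi$ tends to $P_w(mt)\in\D(m)$, so $\tau_L^\chi(\pi_L\in\mathcal O)\to0$. Lemma 2 for $\A$ and the complement of $\mathcal O$, with the Cauchy--Schwarz inequality, gives
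\[
\rho_L(\pi_L\in\A)\le\rho_L^\chi(\pi_L\in\mathcal O)^{1/2}+o(1).
\]
Integrate over the decomposition of the Haar state. The integrals of $\rho_L^\chi$ and $\tau_L^\chi$ are $\rho_L\circ\E$ and $\tau_L\circ\E$, which are equal for partners. Jensen's inequality and dominated convergence give $\rho_L(\pi_L\in\A)\to0$.

For the converse, note that $P_i$ replaces the first slope $\mu_1$ of a path in $\D(m)$ by $\mu_1^+$. After finitely many such steps the first slope is the dominant element of $Wm$, and the path is straight. Starting from $\tau_L$, sweeps with empty carriers produce this straight profile. By Lemmas 2 and 3 we can then undo the steps belonging to any given $\pi\in\D(m)$, using mirror sweeps with initial loads $\lfloor aL\rfloor$. Each sweep yields a partner. \qed

\step{Sweeps that keep the density.}
The next two lemmas show that such sweeps leave all neutral averages unchanged. Put $\one_J=\one[j\le J]$.

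\step{Lemma 4.} {\em For neutral local $A$ and fixed $J$, on a block of $\ell$ sites,}
\[
\big\|[\,u,\ \one_J\bar A_\ell\one_J\,]\big\|\to0\qquad(\ell\to\infty).
\]

{\em Proof.} The operator $u\one_J$ is a polynomial in $X,X^*,K$ with bounded carrier operators as coefficients, and this polynomial does not depend on $\ell$. We may take $A=A^*$. It then suffices to show $\|\one_J[X,\bar A_\ell]\one_J\|\to0$. If $A_x$ is supported in $(x,x+D]$, then $[X,A_x]=K_{[1,x]}b_x$. Here $b_x=[X_{(x,x+D]},A_x]$ has the same support and raises $h$ by 2.

We first truncate the string $K_{[1,x]}$. Since $v_{(x,\ell]}$ commutes with it, $\E(K_{[1,x]}^2)$ can be computed on $[1,x]$. There it equals $\sum q^{h}/\sum q^{-h}=1$ on every spin. The weights in $\E$ are bounded below for $j\le J$, so $\|K_{[1,x]}\one_J\|\le C_J$. Hence
\[
\big\|\one_JK_{[1,x]}\one[h_{[1,x]}<-c]\,b_x\one_J\big\|\le C_J^2\,q^c\|b_x\| .
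\]
The remaining function $q^h\one[h\ge-c]$ is summable in $h$, so it is a Fourier integral with bounded density. By dominated convergence it suffices to show that the average of
\[
T_x=e^{i\theta h_{[1,x]}}b_x
\]
tends to zero in norm whenever $\zeta=e^{2i\theta}\ne1$. We normalize $\|T_x\|\le1$.

For $y\ge x+D$ we have $T_xT_y^*=\zeta T_y^*T_x$. Split the sites into residue classes modulo $D$, and these into runs of $2^k$ terms and a negligible remainder. Fix one run and a unit vector $\psi$. For a dyadic piece $I$ of the run let $Y_I$ be the average of its $T_x$, and put $\xi_I=(Y_I\psi,Y_I^*\psi)$. Let $I',I''$ be the left and right halves of $I$. Then
\[
\tfrac12\big(\|\xi_{I'}\|^2+\|\xi_{I''}\|^2\big)-\|\xi_I\|^2=\tfrac14\|\xi_{I'}-\xi_{I''}\|^2 .
\]
This telescopes over the $k$ levels. So on some level the mean of $\|\xi_{I'}-\xi_{I''}\|^2$ is at most $8/k$. The exchange relation gives $\langle Y_{I'}^*\psi,Y_{I''}^*\psi\rangle=\zeta\langle Y_{I''}\psi,Y_{I'}\psi\rangle$, and therefore
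\[
{\rm dist}(\zeta,[0,\infty))\,\|Y_I\psi\|^2\le\big|\,\|Y_I^*\psi\|^2-\zeta\|Y_I\psi\|^2\big|\le2\|\xi_{I'}-\xi_{I''}\| .
\]
Average over that level. By convexity the average of $T_x$ over the run has norm $O(k^{-1/4})$, and $k$ is arbitrary. \qed

\step{Lemma 5.} {\em Take any sequence of states of the chain $[1,L]$ and the carrier for which $\langle u^*hu-h\rangle=o(L)$. Then $\langle u^*\bar A_Lu-\bar A_L\rangle\to0$ for every neutral local $A$.}

{\em Proof.} For a bounded operator $Y$ on $V^{\otimes\ell}\otimes\F$, let $Y_x$ be its copy on $(x,x+\ell]$ and the carrier. Along an arbitrary free ultrafilter define
\[
\Phi(Y)=\lim_L L^{-1}\sum_x\big\langle u_{[1,x]}^*Y_xu_{[1,x]}\big\rangle .
\]
These states are consistent in $\ell$, and they are stationary: $\Phi(u_1^*Y_1u_1)=\Phi(Y)$. Let $\Phi_0$ be the normal positive functional that agrees with $\Phi$ on compact operators. It is also consistent and stationary, because the maps involved are normal and preserve compactness.

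The limit we want is $\Phi(u^*Au-A)$, where $u$ sweeps the support of $A$. The operator $u^*Au-A$ is compact, since $A$ commutes with $h$. By stationarity the limit therefore equals
\begin{equation}
\Phi_0(u^*\bar A_\ell u-\bar A_\ell)\qquad\text{for every large }\ell .
\label{block}
\end{equation}
Taking for $A$ the operator $h$ of one site, the hypothesis gives $\Phi_0(u^*hu-h)=0$ on every block. By (\ref{drift}), $\Phi_0(d_+)\le C$ uniformly in $\ell$.

We claim that the spin $j$ of the block is tight under $\Phi_0$, uniformly in $\ell$. Let $\Pi=\one[n\le c,\ d\le c,\ j>2c]$. On its range $\phi>2c$. An output with $n'\le c$ then has $\epsilon'-n>c$ by (\ref{cons}). Lemma 1 gives $\|\one[n\le c]\,u\,\Pi\|\le Cq^c$. The output load has the same law as the input load, by stationarity. Hence
\[
\Phi_0(j>2c)\le\Phi_0(n>c)+C/c+Cq^c+\Phi_0(n>c)^{1/2}.
\]
The right side does not depend on $\ell$ and tends to zero as $c\to\infty$.

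Since $\one_J$ commutes with $u$, we may now replace $\bar A_\ell$ by $\one_J\bar A_\ell\one_J$ in (\ref{block}). The error tends to zero as $J\to\infty$, uniformly in $\ell$. By Lemma 4, (\ref{block}) vanishes. \qed

Say that states $\tau_L$ {\em approach} a phase $\omega$ of density $m$ if $\tau_L(\bar A_L)\to\omega(A)$ for all neutral $A$. Apply this to the neutral operator $|\bar A_\ell-\omega(A)|^2$ and let $\ell\to\infty$. It follows that $\tau_L$ is uniform with density $m$, and that averages over any macroscopic subinterval also tend to $\omega(A)$.

If $\langle m,\alpha_i^\vee\rangle\ge0$, then $P_i(mt)=mt$. By Lemma 2, a sweep of type $i$ with tight initial load satisfies the hypothesis of Lemma 5. So the swept states again approach $\omega$. For dominant $m$ this applies to each sweep of a pure rotation in turn. Integrating over the Haar state, we obtain
\begin{equation}
\omega(A)=\lim_{L\to\infty}\omega(\E\bar A_L)\qquad\text{for neutral }A .
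\label{rec}
\end{equation}
Thus {\em two partner phases with dominant densities are equal}.

The same argument applies with the Haar state of the $i$th subgroup alone. It shows that a phase with $\langle m,\alpha_i^\vee\rangle\ge0$ is determined, among such phases, by its values on the local operators invariant under that subgroup. We call these operators {\em $i$-invariant}. By the mirror version, the same holds among phases with $\langle m,\alpha_i^\vee\rangle\le0$.

\step{Lemma 6.} {\em Let $\omega$ be a phase with $b=\langle m,\alpha_i^\vee\rangle>0$. There is a phase $\omega'$ of density $s_im$ which agrees with $\omega$ on all $i$-invariant operators. If $\omega'$ has order $(\nu,k)$, then $\omega$ has order $(s_i\nu,k)$.}

{\em Proof.} We work in the GNS space of $\omega$, with cyclic vector $\Omega$. A subscript $xy$ refers to the block $(x,y]$. By Birkhoff's theorem $h_{xy}/(y-x)\to b$ almost surely as $y\to\infty$. The projection onto this event commutes with local operators, so it is the identity. Hence the projections
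\[
\Gamma_c=\one\big[h_{xy}\ge b(y-x)/2-c\ \text{ for all }y\ge x\big]
\]
increase to 1. By (\ref{sum}), $\|X_{xy}\Gamma_c\|$ is bounded in $y$. So in every vector $\epsilon_{xy}$ is tight, and $j_{xy}\to\infty$ in probability.

Let $Y$ be a matrix unit of the carrier, and let $Y_{xy}$ be the same matrix unit acting on the label $\epsilon$ of the block. Outputs with $\epsilon'+n'\le c$ come from inputs with $n\le c$, by (\ref{cons}). On these inputs $Y$ equals a fixed polynomial in $z,z^*$. For bounded $\epsilon'+n'$ and $j\to\infty$, (\ref{X}) shows that $Z$ tends to the operator $z$ acting on the label $\epsilon'$. Therefore
\begin{equation}
\big\|(u_{xy}Yu_{xy}^*-Y_{xy})\,\one[\epsilon_{xy}+n\le c,\ j_{xy}\ge J]\big\|\to0\qquad(J\to\infty),
\label{swap}
\end{equation}
uniformly in the block.

Take $\psi=B\Omega\otimes|n_0\rangle$ with $B$ local, and take $y'\ge y$ to the right of the support of $B$. By translation invariance $\epsilon_{yy'}$ is tight in $\psi$, uniformly in $y,y'$. By (\ref{cons}) the load is then uniformly tight in $u_{yy'}^*\psi$. Apply (\ref{swap}) to this vector. Since $u_{yy'}$ commutes with $Y_{xy}$, $\epsilon_{xy}$ and $j_{xy}$, we get
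\[
\sup_{y'\ge y}\big\|(u_{xy'}Yu_{xy'}^*-Y_{xy})\psi\big\|\to0\qquad(y\to\infty).
\]
So $u_{xy}Yu_{xy}^*$ converges strongly to an operator $\iota_x(Y)=\lim_yY_{xy}$, which does not act on the carrier. Tightness of $\epsilon_{xy}$ gives $\sum_n\iota_x(|n\rangle\langle n|)=1$. Hence $\iota_x$ extends to a normal unital representation of $B(\F)$, and the convergence extends to all bounded $Y$.

It follows that for local $A$, supported to the right of $x$, the strong limit
\[
\Theta(A)=\lim_{y\to\infty}u_{xy}Au_{xy}^*
\]
exists. It does not depend on $x$ and does not act on the carrier. The map $\Theta$ is a translation covariant $*$-homomorphism, and it fixes $i$-invariant operators. From $n'=n+h+R$ we get
\begin{equation}
u\,(s_iM-n\alpha_i)\,u^*=M-n\alpha_i .
\label{wt}
\end{equation}
So $\Theta$ sends operators of weight $\nu$ to operators of weight $s_i\nu$.

Put $\omega'(A)=\langle\Omega,\Theta(A)\Omega\rangle$. This state is invariant under translations and $T$. The map $A\Omega'\mapsto\Theta(A)\Omega$ is an isometry between the GNS spaces. It commutes with translations and sends weight $\nu$ to weight $s_i\nu$. By the mean ergodic theorem, being a phase means that the cyclic vector spans the translation invariant vectors of weight zero. Likewise, order $(\nu,k)$ means that translation has an eigenvector of weight $\nu$ with eigenvalue $e^{ik}$. So $\omega'$ is a phase, and the claim about order holds.

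It remains to find the density $m'$ of $\omega'$. Apply $\omega\circ({\rm id}\otimes\iota_1)$ to (\ref{wt}) on site 1. Then $s_im'-m$ is $\alpha_i$ times the expectation of the bounded operator $u_1nu_1^*-n$. If $n$ is replaced by $f=\min(n,c)$, this expectation is $\omega(\iota_0f)-\omega(\iota_1f)=0$. As $c\to\infty$ the truncated differences converge strongly and stay bounded. Hence $m'=s_im$. \qed

\step{Proof of results 2 and 3.}
Lemma 6 and its mirror version produce a partner phase for every density in $Wm$. They also connect any partner phase to one of dominant density, and this one is unique by (\ref{rec}). So every partner phase has its density in $Wm$.

We prove uniqueness at $\mu$ by descending induction in the order (\ref{order}). If $\mu$ is not dominant, choose $i$ with $\langle\mu,\alpha_i^\vee\rangle<0$. The mirror version of Lemma 6 sends two partner phases of density $\mu$ to partner phases of density $s_i\mu\succ\mu$. These are equal by induction. So the original two agree on $i$-invariant operators, and they are equal by the remark after (\ref{rec}).

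Next take any partner invariant under translations and $T$, and decompose it into ergodic states. For invariant $A$ the variance of $\bar A_L$ is the same as in $\omega$, so it tends to zero. Hence almost every component is a partner of $\omega$. Its $T$-average is a phase, and so is one of the $\omega_\mu$. This proves result 2.

If $\langle\mu,\alpha_i^\vee\rangle>0$, uniqueness shows that Lemma 6 leads from $\omega_\mu$ to $\omega_{s_i\mu}$ and that its mirror version leads back. So order $(\nu,k)$ in $\omega_\mu$ is equivalent to order $(s_i\nu,k)$ in $\omega_{s_i\mu}$. Along a reduced word of the shortest $w$, every step is of this kind. This proves result 3. \qed

\step{Proof of result 4.}
Average the translates of $\rho_L$ over $tL<x<t'L$ and over $T$, and take a limit point. It is invariant under translations and $T$. On invariant operators it agrees with the same average of $\tau_L$, and hence with $\omega$. By result 2 it equals $\sum_{\lambda\in Wm}p_\lambda\omega_\lambda$. Its mean density is $\sum_\lambda p_\lambda\lambda=\mu$. All points of $Wm$ have the same norm, so $\mu$ is an extreme point of their convex hull. Therefore $p_\mu=1$. \qed

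\end{document}
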